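\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\osc}{osc}

\title[The density problem on complete manifolds]{The density problem for Sobolev spaces: positive curvature, bounded Ricci curvature and powers of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

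\begin{document}
\begin{abstract}
We show that for $p>2$ smooth compactly supported functions need not be dense in $W^{2,p}$ on a complete manifold of positive sectional curvature (in any dimension $n\ge3$), nor on a complete manifold of bounded Ricci curvature (in any dimension $n\ge4$). This answers two questions of Honda, Mari, Rimoldi and Veronelli, in the optimal range of $p$. For $k\ge4$, density in $W^{k,p}$ can fail on a Cartan-Hadamard manifold with curvature arbitrarily close to $-1$.

In the opposite direction, we prove that test functions are a core for every power of the Laplacian in $L^p$, $1<p<\infty$, on every complete manifold. This follows from a cut-off theorem whose constants depend neither on the manifold nor on its dimension.
\end{abstract}
\maketitle

\section{Introduction}

Estimates in global analysis are usually proved for test functions and then extended by approximation. On a complete non-compact Riemannian manifold $(M^n,g)$ the second step may fail, and one would like to know which geometric assumptions justify it. In \cite{MV}, L. Marini and G. Veronelli justified it for second order Sobolev spaces on Cartan-Hadamard manifolds with suitable polynomial upper and lower bounds on the Ricci curvature. Under similar bounds they obtained an $L^2$-Calder\'on-Zygmund inequality and the $L^p$-positivity preserving property. The latter has since been established on all complete manifolds for $1<p<\infty$, \cite{PVV}. The approximation problem is less well understood, and we address three of its aspects.

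\subsection*{A}
For $p\in[1,\infty)$, let $W^{k,p}(M)$ be the space of functions for which
\[
\|u\|_{W^{k,p}}=\sum_{i=0}^k\|\nabla^iu\|_{L^p}
\]
is finite, and let $W^{k,p}_0(M)$ be the closure of $C_0^\infty(M)$ in it. The two spaces agree for $k=1$, \cite{Au}, but not always for $k=2$, \cite{V}. The equality
\begin{equation}\label{eq:density}
W^{2,p}_0(M)=W^{2,p}(M)
\end{equation}
holds if the sectional curvature is bounded, and also if $\Ric$ is bounded and the injectivity radius decays slowly enough, \cite{IRV}. A lower bound on $\Ric$ suffices when $p\le2$, \cite{Ba,HMRV}, and also when the injectivity radius is positive, \cite{MMPV}. For $p>2$, S. Honda, L. Mari, M. Rimoldi and G. Veronelli gave a counterexample with $\Sect\ge-1$ and asked the following questions, \cite[Section 1]{HMRV}.
\begin{enumerate}[label=(Q\arabic*)]
\item Can \eqref{eq:density} fail if $\Sect\ge0$, or at least if $\Ric\ge0$?
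\item If $|\Ric|$ is bounded, is an assumption on the injectivity radius needed?
\end{enumerate}
In the examples of \cite{V,HMRV}, the function which cannot be approximated is a non-zero constant on an end of finite volume. No such end exists when $\Ric\ge0$. The $L^p$-Calder\'on-Zygmund inequality is known to fail on some manifolds with $\Sect\ge0$, \cite{MV0,HMRV}. This does not settle (Q1), because that inequality is sufficient but not necessary for \eqref{eq:density}.

\subsection*{B}
For larger $k$, the classical density theorems assume bounds on the derivatives of the curvature up to order $k-2$, \cite{Au,He,IRV}. When $p\le2$, bounds on $\nabla^i\Riem$ for $i\le k-3$ are enough, \cite{HMRV}. It is natural to ask whether derivatives of the curvature are needed at all when the geometry is otherwise very good, for instance on the Cartan-Hadamard manifolds of \cite{MV}.

\subsection*{C}
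Sobolev spaces can also be defined through the Laplacian. As in \cite{MV}, let $H^{2m,p}(M)$ be the space of functions for which
\[
\|u\|_{H^{2m,p}}=\sum_{i=0}^m\|\Delta^iu\|_{L^p}
\]
is finite. On any complete manifold, $C_0^\infty(M)$ is dense in $H^{2m,p}(M)$ if $p=2$, by a theorem of P. Chernoff \cite{Ch}, and if $m=1$ and $1<p<\infty$, see \cite{St} and O. Milatovic's appendix to \cite{GP}. These are the cases recorded in \cite{V}, and we know of no proof for $m\ge2$, $p\ne2$ without geometric assumptions. Chernoff's argument uses the wave group, which is in general unbounded on $L^p$.

\medskip

Our first result answers (Q1), (Q2) and the question in (B).

\begin{mytheorem}\label{thm:A}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every $n\ge3$ there is a complete metric on $M=\R^n$ with $\Sect>0$ such that $W^{2,p}_0(M)\ne W^{2,p}(M)$ for all $p\in(2,\infty)$. It can be taken bi-Lipschitz to the Euclidean metric, with constant arbitrarily close to $1$.
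\item For every $n\ge4$ and $p\in(2,\infty)$ there is a complete $n$-manifold with $|\Ric|\le1$ such that $W^{k,p}_0(M)\ne W^{k,p}(M)$ for all $k\ge2$.
\item For every $n\ge3$, $k\ge4$ and $\varepsilon>0$ there is a Cartan-Hadamard $n$-manifold, with $|\Sect+1|\le\varepsilon$ and $\nabla^i\Riem$ bounded for $i\le k-4$, such that $W^{k,p}_0(M)\ne W^{k,p}(M)$ for all $p\in(1,\infty)$.
\end{enumerate}
\end{mytheorem}

\begin{remark}
By the results recalled above, the range of $p$ in (a) and (b) is optimal, and so is the order $k-4$ in (c). Moreover, $\Ric$ controls $\Sect$ when $n\le3$. Hence \eqref{eq:density} holds on all complete $n$-manifolds of bounded Ricci curvature \emph{if and only if} $p\le2$ or $n\le3$. We do not decide whether (a) holds for $n=2$.
\end{remark}

\begin{remark}
Part (a) is a special case of Theorem \ref{thm:sect}. In dimension $n\ge3$, \emph{every} complete non-compact metric loses \eqref{eq:density} for all $p>2$ after a $C^0$-small perturbation which lowers the sectional curvatures as little as we wish. Note also that the manifolds in (a) and (b) carry no exhaustion function with bounded gradient and Hessian, since the associated cut-offs would give \eqref{eq:density}.
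\end{remark}

For the spaces in (C), on the contrary, the geometry plays no role.

\begin{mytheorem}\label{thm:B}
Let $(M,g)$ be complete, $m\ge1$ and $p\in(1,\infty)$. For every $u\in H^{2m,p}(M)$ and $R>0$ there is $u_R\in H^{2m,p}(M)$ such that $u_R=u$ on $B_R$, $u_R=0$ outside $\overline{B_{R+1}}$, and
\[
\|u-u_R\|_{H^{2m,p}(M)}\le C\|u\|_{H^{2m,p}(M\setminus B_R)},
\]
where $C$ depends only on $m$ and $p$. In particular, $C_0^\infty(M)$ is dense in $H^{2m,p}(M)$.
\end{mytheorem}

Along the way, we extend S.-T. Yau's $L^p$-Liouville theorem \cite{Y} to polyharmonic functions; see Corollary \ref{cor:liouville}.

Let us describe the proofs. In Theorem \ref{thm:A} (a) and (c), the obstruction to density is a \emph{normal derivative at infinity}. We start from a rapidly decaying function $f$ with a non-compact regular piece $\Sigma$ in its zero set. If $\nabla\varphi$ is parallel to $\nabla f$ near $\Sigma$, then $\varphi$ is locally a function of $f$, and $d\varphi/df$ is constant along $\Sigma$. This constant is $1$ for $\varphi=f$, and it is $0$ if $\varphi$ has compact support. We perturb the metric so that a finite Sobolev norm almost forces $\nabla\varphi$ to be parallel to $\nabla f$. In (a) this is done by inserting many smoothed conical edges of codimension two, tangent to $\nabla f$.

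The principle that cone points constrain gradients comes from G. De Philippis and J. N\'u\~nez-Zimbr\'on \cite{DZ}, and was used in \cite{MV0,HMRV}. The use of oscillating metrics, as in (c), goes back to \cite{V}. The difference here is that one direction is left free, which removes the need for an end of finite volume.

For (b) we use the Gibbons-Hawking ansatz \cite{GH}, with poles of both signs placed on four binary trees which accumulate on a Cantor set. Infinitely many poles appear in \cite{AKL}, and a variant of the ansatz with poles of both signs in \cite{BNS}. Collapsed metrics of bounded Ricci curvature with many Ricci-flat bubbles go back to M. Anderson, \cite{An}.

In Theorem \ref{thm:B} we multiply $u$ by a Lipschitz cut-off and correct the error by duality. The required estimates combine Yau's integration by parts with a localized form of the Kallman-Rota inequality, \cite{KR}.

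\medskip

Section \ref{sec:infinity} sets up the normal derivative at infinity. Parts (a), (c) and (b) of Theorem \ref{thm:A} are proved, in this order, in Sections \ref{sec:sect}, \ref{sec:higher} and \ref{sec:ricci}. Section \ref{sec:H}, which is independent of the others, contains the proof of Theorem \ref{thm:B}.

\begin{notation}
Manifolds and metrics are smooth, and manifolds are connected and without boundary. We write $r$ for the distance from a fixed point and $B_R=\{r<R\}$. Coordinate derivatives are denoted by $D$ or $\partial$. The letters $c,C$ stand for positive constants, not necessarily the same at each occurrence.
\end{notation}

\section{A normal derivative at infinity}\label{sec:infinity}

All our counterexamples rest on the following observation.

\begin{lemma}\label{lem:criterion}
Let $\ell_j$ be bounded linear functionals on $W^{k,p}(M)$ such that $\sum_j\|\ell_{j+1}-\ell_j\|<\infty$ and $\ell_j(\varphi)\to0$ for every $\varphi\in C_0^\infty(M)$. If $F\in W^{k,p}(M)$ and $\ell_j(F)=1$ for all $j$, then $F\notin W^{k,p}_0(M)$.
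\end{lemma}
\begin{proof}
The functional $\lim_j\ell_j$ is bounded, vanishes on $C_0^\infty(M)$ and equals $1$ at $F$.
\end{proof}

Until the end of Section \ref{sec:higher}, $(M,g_0)$ is complete and non-compact, of dimension $n\ge3$. Norms, scalar products and covariant derivatives refer to $g_0$ unless another metric is indicated.

\begin{lemma}\label{lem:boxes}
There are $f\in C^\infty(M)$, numbers $\sigma_j>0$ and a chart $(x_1,\dots,x_n)$ containing the boxes
\[
Q_j=[j,j+1]\times[0,1]^{n-2}\times[-\sigma_j,\sigma_j],\qquad j\ge1,
\]
such that
\begin{enumerate}[label=(\roman*)]
\item $f\in W^{k,p}(M)$ for all $k$ and $p$;
\item the family $\{Q_j\}$ is locally finite in $M$, and $\vol(Q_j)\le2^{-n}$;
\item in the chart, $f=x_n$ and $\langle dx_a,dx_n\rangle=0$ for $a<n$.
\end{enumerate}
\end{lemma}
\begin{proof}
A thin tubular neighborhood of a ray gives a proper embedding of $[0,\infty)\times[-3,3]^{n-2}\times[-3,3]$ in $M$, with coordinates $(t,y,z)$. Let $\zeta\ge0$ be smooth, compactly supported in $(-1,1)\times(-3,3)^{n-1}$ and positive on $[-\frac12,\frac12]\times[-2,2]^{n-1}$. Set
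\[
f=\sum_{j\ge1}c_j\,z\,\zeta(t-j,y,z),
\]
where $c_j>0$ is so small that the $j$-th term has $W^{j,p}$ norm at most $2^{-j}$ for all $p\in[1,\infty]$. Then (i) holds.

On $\Sigma=(\frac12,\infty)\times(-2,2)^{n-2}\times\{0\}$ we have $f=0$ and $df\ne0$. Let $\Psi_s$ be the local flow of $\nabla f/|\nabla f|^2$. The map $(t,y,s)\mapsto\Psi_s(t,y,0)$ is a diffeomorphism from a neighborhood of $\{s=0\}$ onto a neighborhood of $\Sigma$, and we take its inverse as the chart. Then $f=x_n$ and $\nabla x_n$ is parallel to $\partial_n$, which gives (iii). Finally, (ii) holds if the $\sigma_j$ are small enough.
\end{proof}

In this chart we define
\[
X^a(\varphi)=\langle dx_a,d\varphi\rangle,\qquad
\ell_j(\varphi)=\int_{[0,1]^{n-2}}\partial_n\varphi(j,y,0)\,dy.
\]
Clearly $\ell_j(f)=1$, while $\ell_j(\varphi)=0$ for large $j$ if $\varphi$ has compact support.

If $kp>2$, a $W^{k,p}$ function on a box is continuous on almost every two-dimensional coordinate slice, by the Sobolev embedding in the plane. This defines a bounded trace operator into $L^p$ of each coordinate plane of codimension two. Thus $\ell_j$ and $\ell_{j+1}$ are bounded on $W^{2,p}(Q_j)$ for $p>2$, and on $W^{3,p}(Q_j)$ for $p>1$. For $\varphi$ in one of these spaces,
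\begin{equation}\label{eq:rigid}
X^1(\varphi)=\dots=X^{n-1}(\varphi)=0\ \text{ on }Q_j\quad\Longrightarrow\quad\ell_{j+1}(\varphi)=\ell_j(\varphi).
\end{equation}
Indeed, in this case $\nabla\varphi$ is parallel to $\partial_n$, hence to $\nabla x_n$, so that $\varphi$ depends only on $x_n$.

\section{Lower bounds on the sectional curvature}\label{sec:sect}

In this section we perturb $g_0$ inside each box so that $\ell_{j+1}-\ell_j$ has small norm. In the first two subsections we fix $p>2$ and $j$, and write $Q=Q_j$, $\ell=\ell_{j+1}-\ell_j$.

\subsection{Edges}
An \emph{edge of type} $i\in\{2,\dots,n-1\}$ is a closed $(n-2)$-dimensional coordinate box $S$ in the interior of $Q$ on which $x_1$ and $x_i$ are constant. We call $\varphi\in W^{2,p}(Q)$ \emph{adapted} to $S$ if $\nabla\varphi$ is tangent to $S$, that is, if $X^1(\varphi)$ and $X^i(\varphi)$ have zero trace on $S$.

\begin{lemma}\label{lem:edges}
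For all $\kappa,d>0$ there is a finite family of pairwise disjoint edges, of coordinate diameter less than $d$, such that $|\ell(\varphi)|\le\kappa\|\varphi\|_{W^{2,p}(Q)}$ whenever $\varphi$ is adapted to all of them.
\end{lemma}
\begin{proof}
Fix pairwise disjoint edges, one of each type. Integration over an edge is a bounded functional on $W^{1,p}(Q)$ which does not vanish on non-zero constants. Hence $\|X\|_{L^p(Q)}\le C\|DX\|_{L^p(Q)}$ if $X$ has zero trace on one of these edges. Divide $Q$ into $N^n$ copies of itself scaled by $1/N$, and consider the corresponding copies of the edges. If $\varphi$ is adapted to all of them, scaling and summing give
\[
\|X^a(\varphi)\|_{L^p(Q)}\le CN^{-1}\|\varphi\|_{W^{2,p}(Q)},\qquad a<n.
\]
Suppose that for infinitely many $N$ there is such a function $\varphi_N$ of norm one with $|\ell(\varphi_N)|>\kappa$. A weak subsequential limit $\varphi$ satisfies $|\ell(\varphi)|\ge\kappa$ and $X^a(\varphi)=0$ for $a<n$, contradicting \eqref{eq:rigid}.
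\end{proof}

\subsection{Smoothed conical singularities}
Let $S$ be an edge of type $i$ with center $x^0$. Put $y=(y_1,y_2)=(x_1-x^0_1,x_i-x_i^0)$ and let $z$ collect the other coordinates, so that $S=\{0\}\times S'$. For $b\ne1,i$, let $\mu_{b1}dy_1+\mu_{b2}dy_2$ be the orthogonal projection of $dx_b$ on the span of $dy_1,dy_2$. Set
\[
u=|y|^2+\sum_{b\ne1,i}\big(x_b-x^0_b-\mu_{b1}y_1-\mu_{b2}y_2\big)^2.
\]
Along $\{y=0\}$ the form $du$ is orthogonal to $dy_1,dy_2$. Together with Lemma \ref{lem:boxes} (iii), this gives
\begin{equation}\label{eq:tangent}
\langle du,dy_a\rangle=O(|y|),\qquad\langle df,dy_a\rangle=0,\qquad a=1,2.
\end{equation}
The function $u$ is smooth in $(x,x^0)\in Q\times Q$ and has a non-degenerate minimum at $x=x^0$. By compactness there is $d>0$, depending only on $(Q,g_0)$, such that $\nabla^2u>0$ for $|x-x^0|\le2d$.

Fix a finite family $\mathcal S$ of disjoint edges of diameter less than $d$. Choose disjoint neighborhoods $U$ of them, each relatively compact in the interior of $Q$ and contained in the corresponding set $\{|x-x^0|<2d\}$. In each $U$ take non-negative $\eta,\hat\eta\in C_0^\infty(U)$, with $\eta=1$ near $S$ and $\hat\eta=1$ near $\supp\eta$. For small $\delta>0$ define
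\[
\tau=\frac1{|\log\delta|},\quad\rho=\sqrt{|y|^2+\delta^2},\quad w=\eta\rho,\quad h=\Lambda\hat\eta u,\quad v=\tau(w+h).
\]
In this subsection all constants, including $\Lambda$, are independent of $\delta$. The coordinate Hessian $D^2\rho$ is non-negative and $O(1/\rho)$, and $\nabla^2w=\eta D^2\rho+O(1)$. We can therefore fix $\Lambda$ so large that
\begin{equation}\label{eq:convex}
\nabla^2v\ge0\ \text{ on }\supp\eta,\qquad\nabla^2v=O(\tau)\ \text{ elsewhere}.
\end{equation}
On $U$ set
\[
g_\delta=g_0+dv\otimes dv,\qquad F_\delta=f+\tau^2\beta w,\qquad\text{where }\ \beta=\frac{\langle dh,df\rangle}{1+\tau^2|dh|^2}.
\]
Outside the sets $U$, put $g_\delta=g_0$ and $F_\delta=f$. Since $g_\delta$ is the metric of the graph of $v$ in $(U,g_0)\times\R$, its connection and Hessian are
\begin{equation}\label{eq:connection}
\nabla^\delta_AB=\nabla_AB+\frac{\nabla^2v(A,B)}{1+|dv|^2}\nabla v,\qquad
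\nabla^2_\delta\varphi=\nabla^2\varphi-\frac{\langle dv,d\varphi\rangle}{1+|dv|^2}\nabla^2v.
\end{equation}

\begin{lemma}\label{lem:geometry}
We have $g_0\le g_\delta\le(1+C\tau^2)g_0$, and $\Sect_{g_\delta}(\pi)\ge\Sect_{g_0}(\pi)-C\tau^2$ for every $2$-plane $\pi$. Moreover,
\[
|F_\delta-f|+|dF_\delta-df|+|\nabla_\delta^2F_\delta-\nabla^2f|\le C\tau^2.
\]
\end{lemma}
\begin{proof}
The first claim holds because $dv=O(\tau)$. The second follows from \eqref{eq:convex} and the Gauss equation
\[
\big(1+\big|dv|_\pi\big|^2\big)\Sect_{g_\delta}(\pi)=\Sect_{g_0}(\pi)+\frac{\det(\nabla^2v|_\pi)}{1+|dv|^2}.
\]
In the last claim only the Hessian needs an argument. By \eqref{eq:tangent}, both $\langle dw,df\rangle$ and $\langle dw,dh\rangle$ are $O(\rho)$. Since $dF_\delta=df+\tau^2\beta\,dw+O(\rho)$, the definition of $\beta$ gives
\[
\langle dw+dh,dF_\delta\rangle=\langle dh,df\rangle+\tau^2\beta|dw|^2+O(\rho)=\beta(1+|dv|^2)+O(\rho).
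\]
By \eqref{eq:connection},
\[
\nabla_\delta^2F_\delta=\nabla^2f+\tau^2\beta\nabla^2w+O(\tau^2)-\tau^2\big(\beta+O(\rho)\big)(\nabla^2w+\nabla^2h).
\]
The terms $\tau^2\beta\nabla^2w$ cancel, and $\rho\nabla^2w$ is bounded.
\end{proof}

Although $g_\delta\to g_0$ uniformly, the edges impose a constraint in the limit.

\begin{lemma}\label{lem:limit}
Let $\delta\to0$ along a sequence, and let $\varphi_\delta\in C^\infty(Q)$ satisfy $\|\varphi_\delta\|_{W^{2,p}(Q,g_\delta)}\le1$. Then there is $\varphi$, adapted to all the edges of $\mathcal S$, such that $\|\varphi\|_{W^{2,p}(Q,g_0)}\le1$ and $\ell(\varphi_\delta)\to\ell(\varphi)$ along a subsequence.
\end{lemma}
\begin{proof}
\textbf{Step 1.} We first find $\varphi$. By \eqref{eq:connection}, in each $U$ we have
\[
|\nabla^2\varphi_\delta-\nabla_\delta^2\varphi_\delta|\le C\tau^2\rho^{-1}|d\varphi_\delta|,\qquad\|\tau^2\rho^{-1}\|_{L^2(U)}\le C\tau^2|\log\delta|^{1/2}\to0.
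\]
Hence $\nabla^2\varphi_\delta-\nabla_\delta^2\varphi_\delta\to0$ in $L^s(Q)$, where $\frac1s=\frac12+\frac1p<1$. Along a subsequence, $\varphi_\delta$ converges weakly in $W^{2,s}(Q)$ to some $\varphi$. Then $\varphi_\delta,d\varphi_\delta,\nabla_\delta^2\varphi_\delta$ converge weakly in $L^p$ to $\varphi,d\varphi,\nabla^2\varphi$, and so $\|\varphi\|_{W^{2,p}(Q,g_0)}\le1$. On a fixed neighborhood of $\partial Q$ the metric is unchanged, so there the convergence is weak in $W^{2,p}$. It follows that $\ell(\varphi_\delta)\to\ell(\varphi)$.

\textbf{Step 2.} Next we derive an equation on the discs transversal to an edge $S=\{0\}\times S'$. Let $Z$ be the $g_\delta$-gradient of $\varphi_\delta$, and put
\[
Y=(Y^1,Y^2)=(dy_1(Z),dy_2(Z)),\qquad E=|Z|+|\nabla^\delta Z|.
\]
Write $\mathbb D_t=\{|y|<t\}$ and fix $t_0$ such that $\eta=1$ near $\overline{\mathbb D}_{t_0}\times S'$. Fix $z\in S'$ and let $G^{kl}=\langle dy_k,dy_l\rangle(0,z)$. In the rest of the proof indices take the values $1,2$, repeated indices are summed, and subscripts on $\rho$ and $\psi$ denote derivatives in $y$. On $\mathbb D_{t_0}\times\{z\}$, using \eqref{eq:tangent},
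\[
dy_k(\nabla v)=\tau\big(G^{kl}\rho_l+O(\rho)\big),\qquad\nabla^2v(\partial_{y_a},Z)=\tau\big(\rho_{ab}Y^b+O(|Z|)\big).
\]
Therefore \eqref{eq:connection} yields, uniformly in $z$,
\begin{equation}\label{eq:system}
\partial_{y_a}Y^k=-\tau^2G^{kl}\rho_l\rho_{ab}Y^b+O(\tau^4\rho^{-1}|Y|)+O(E).
\end{equation}
In particular, $|D_yY|\le C(E+\tau^2\rho^{-1}|Y|)$. Set
\[
m(t)=\sup_{\mathbb D_t}|Y(\cdot,z)|,\qquad e=e(z)=\|E(\cdot,z)\|_{L^p(\mathbb D_{t_0})}.
\]
At $y\in\mathbb D_t$, the function $Y$ differs from its mean over $\mathbb D_t$ by at most $C\int_{\mathbb D_t}|y-y'|^{-1}|D_yY(y')|\,dy'$, see \cite[Lemma 7.16]{GT}. By rearrangement, $\int_{\mathbb D_t}|y-y'|^{-1}\rho(y')^{-1}dy'$ is largest at $y=0$. Using H\"older's inequality for the term with $E$, we obtain
\begin{equation}\label{eq:osc}
\osc_{\mathbb D_t}Y\le Ct^{1-2/p}e+C\tau^2\log(2t/\delta)\,m(t),\qquad\delta\le t\le t_0.
\end{equation}

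\textbf{Step 3.} The curvature concentrated in $\mathbb D_\delta$ now forces $Y(0)$ to be small. By \eqref{eq:system} and \eqref{eq:osc} with $t=\delta$, on $\mathbb D_\delta$ we have
\[
\partial_{y_a}Y^k=-\tau^2G^{kl}\rho_l\rho_{ab}Y^b(0)+O\big(\tau^4\delta^{-1}m(\delta)+\delta^{-2/p}e+E\big).
\]
Let $\psi(y)=\hat\psi(y/\delta)$, with $\hat\psi\in C_0^\infty(\mathbb D_1)$ non-negative and not identically zero. We insert the last formula in the identity $\int(\psi_1\partial_{y_2}Y^k-\psi_2\partial_{y_1}Y^k)\,dy=0$. Integrating by parts,
\[
\int(\psi_1\rho_l\rho_{2b}-\psi_2\rho_l\rho_{1b})\,dy=-\int\psi(\rho_{1l}\rho_{2b}-\rho_{2l}\rho_{1b})\,dy=-J_{lb}\int\psi\,\frac{\delta^2}{\rho^4}\,dy,
\]
where $J$ is the skew-symmetric matrix with $J_{12}=1$. The last integral is a positive number independent of $\delta$, and $GJ$ has uniformly bounded inverse. Since $|D\psi|\le C/\delta$, it follows that
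\[
\tau^2|Y(0)|\le C\tau^4m(\delta)+C\delta^{1-2/p}e.
\]
We combine this with \eqref{eq:osc} and with $\tau^2\log(2t/\delta)\le C\tau$. For small $\delta$ the terms containing $m$ can be absorbed, and we get
\[
m(t)\le C\big(t^{1-2/p}+\tau^{-2}\delta^{1-2/p}\big)e(z).
\]
Here $\tau^{-2}\delta^{1-2/p}\to0$ and $\int_{S'}e^p\,dz\le C$. Moreover, $Y$ converges weakly in $L^p$ to $Y_0=(X^1(\varphi),X^i(\varphi))$. Thus
\[
t^{-2}\int_{\mathbb D_t\times S'}|Y_0|^p\,dy\,dz\le Ct^{p-2},\qquad0<t\le t_0.
\]
Letting $t\to0$, Fatou's lemma shows that $Y_0$ has zero trace on $S$.
\end{proof}

\subsection{The global construction}
We now perturb all the boxes at once.

\begin{theorem}\label{thm:sect}
Let $(M,g_0)$ be complete and non-compact, $n\ge3$, and let $\varepsilon:M\to(0,1]$ be continuous. There are a metric $g$ and $F\in C^\infty(M)$ such that
\[
g_0\le g\le(1+\varepsilon)g_0,\qquad\Sect_g(\pi)\ge\Sect_{g_0}(\pi)-\varepsilon(x)
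\]
for all $2$-planes $\pi\subset T_xM$, and $F\in W^{2,p}(M,g)\setminus W_0^{2,p}(M,g)$ for all $p\in(2,\infty)$.
\end{theorem}
\begin{proof}
Let $p_j=2+1/j$ and $\kappa_j=2^{-j}\min_{Q_j}\varepsilon$. In $Q_j$ take the edges given by Lemma \ref{lem:edges} for $p=p_j$, $\kappa=\kappa_j/2$ and $d$ as above. For all small $\delta$,
\begin{equation}\label{eq:onebox}
|\ell_{j+1}(\varphi)-\ell_j(\varphi)|\le\kappa_j\|\varphi\|_{W^{2,p_j}(Q_j,g_\delta)}\qquad\forall\varphi\in W^{2,p_j}(Q_j).
\end{equation}
Otherwise, by the density of $C^\infty(Q_j)$ and Lemma \ref{lem:limit}, there would be an adapted $\varphi$ of norm at most one with $|\ell_{j+1}(\varphi)-\ell_j(\varphi)|\ge\kappa_j$, against the choice of the edges.

Choose $\delta=\delta_j$ so that \eqref{eq:onebox} holds and $C\tau^2\le\kappa_j$ in Lemma \ref{lem:geometry}. Set $(g,F)=(g_{\delta_j},F_{\delta_j})$ on $Q_j$, and $(g,F)=(g_0,f)$ elsewhere. Nothing has changed near $\partial Q_j$, so $g$ and $F$ are smooth and $\ell_j(F)=1$. Lemma \ref{lem:geometry} gives the bounds on $g$. Since $\vol_g(Q_j)\le1$, it also gives $F\in W^{2,p}(M,g)$ for every $p$.

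Let $p>2$. Each $\ell_j$ is bounded on $W^{2,p}(M,g)$. As soon as $p_j\le p$, \eqref{eq:onebox} and H\"older's inequality give $\|\ell_{j+1}-\ell_j\|\le2^{-j}$. We conclude by Lemma \ref{lem:criterion}.
\end{proof}

To obtain Theorem \ref{thm:A} (a), let $g_0$ be the metric of the graph of $a\sqrt{1+|x|^2}$ over $\R^n$, with $a>0$ small. It has positive curvature and lies between $|dx|^2$ and $(1+a^2)|dx|^2$. It suffices to take $\varepsilon(x)$ smaller than $a$ and than all the sectional curvatures at $x$.

\section{Sobolev spaces of higher order}\label{sec:higher}

When $k\ge4$, a single fast oscillation can take the place of the edges.

\begin{theorem}\label{thm:higher}
Let $(M,g_0)$ be complete and non-compact, $n\ge3$, $k\ge4$, and let $\varepsilon:M\to(0,\frac12]$ be continuous. There is a metric $g$ with $|\nabla^i(g-g_0)|\le\varepsilon$ for $0\le i\le k-2$ such that $W_0^{k,p}(M,g)\ne W^{k,p}(M,g)$ for all $p\in(1,\infty)$.
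\end{theorem}
\begin{proof}
Fix $Q=Q_j$ and $p>1$. Let $\eta_\nu\ge0$, $\nu\in\mathbb N$, be smooth, compactly supported in the interior of $Q$, and equal to $1$ on compact sets which exhaust it. For large $\omega$ put
\[
g_\nu=g_0+\nu\,\omega^{1-k}\eta_\nu\sin(\omega x_1)\,\gamma,\qquad\gamma=\sum_{a=2}^{n-1}dx_a\otimes dx_a.
\]
For fixed $\nu$, the difference $A$ between the connections of $g_\nu$ and $g_0$ satisfies $\nabla^iA=O(\omega^{i+2-k})$. By induction, $\nabla_\nu^i\varphi-\nabla^i\varphi$ is the sum of $-d\varphi(\nabla^{i-2}A)$ and of contractions of $\nabla^l\varphi$, $l<i$, with one or more factors $\nabla^sA$, $s\le i-3$. Let $\mathcal E_i$ denote a tensor bounded by $C_\nu\omega^{-1}\sum_{l<i}|\nabla^l\varphi|$. Then $\nabla_\nu^i\varphi=\nabla^i\varphi+\mathcal E_i$ for $i<k$. In the leading part of $\nabla^{k-2}A$ all derivatives fall on the sine, so the Koszul formula gives
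\begin{equation}\label{eq:top}
\nabla_\nu^k\varphi=\nabla^k\varphi-\frac\nu2\,\eta_\nu\sin^{(k-1)}(\omega x_1)\,T+\mathcal E_k,
\end{equation}
where
\[
T=dx_1^{\otimes(k-2)}\otimes\Big(\sum_{a=2}^{n-1}X^a(\varphi)\,(dx_1\otimes dx_a+dx_a\otimes dx_1)-X^1(\varphi)\,\gamma\Big).
\]
Choose $\omega=\omega_\nu\to\infty$ so fast that $C_\nu/\omega_\nu\to0$ and $g_\nu\to g_0$ in $C^{k-2}$. Since $T=0$ for $\varphi=f$, we have $\nabla_\nu^if\to\nabla^if$ uniformly for $i\le k$.

The components of $\nabla^k\varphi$ are symmetric up to lower order derivatives of $\varphi$. On the other hand, for $2\le a\le n-1$,
\[
T_{1\dots1a}-T_{a1\dots1}=X^a(\varphi),\qquad T_{1\dots1aa}-T_{a1\dots1a}=-X^1(\varphi).
\]
Hence \eqref{eq:top} implies, for large $\nu$ and with $C$ independent of $\nu$,
\begin{equation}\label{eq:pointwise}
\nu\,\eta_\nu|\sin^{(k-1)}(\omega_\nu x_1)|\sum_{a<n}|X^a(\varphi)|\le C\sum_{i\le k}|\nabla_\nu^i\varphi|.
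\end{equation}

Let $\|\varphi_\nu\|_{W^{k,p}(Q,g_\nu)}\le1$. As $k-1\ge3$, the sequence is bounded in $W^{3,p}(Q,g_0)$. If $\varphi$ is a weak limit of a subsequence, then $X^a(\varphi_\nu)\to X^a(\varphi)$ strongly in $L^p$ along it. Since $|\sin^{(k-1)}(\omega_\nu x_1)|$ converges weakly-$*$ to $2/\pi$, \eqref{eq:pointwise} forces $X^a(\varphi)=0$ for $a<n$. By \eqref{eq:rigid}, the norm of $\ell_{j+1}-\ell_j$ on $W^{k,p}(Q,g_\nu)$ therefore tends to $0$.

Apply this with $p=1+1/j$. On $Q_j$ set $g=g_\nu$, with $\nu$ so large that this norm is at most $2^{-j}$, that $|\nabla_\nu^if-\nabla^if|\le2^{-j}$ for $i\le k$, and that $g-g_0$ satisfies the required bounds. Set $g=g_0$ elsewhere. As in Theorem \ref{thm:sect}, Lemma \ref{lem:criterion} applies to $F=f$ for every $p>1$.
\end{proof}

Theorem \ref{thm:A} (c) is the case where $(M,g_0)$ is the hyperbolic space and $\varepsilon$ is a small constant.

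\section{Bounded Ricci curvature}\label{sec:ricci}

This section contains the proof of Theorem \ref{thm:A} (b). Since $p>2$, we can fix $\lambda$ with
\begin{equation}\label{eq:lambda}
0<\lambda<\tfrac12,\qquad\lambda^{p-3}<2.
\end{equation}
The first condition will produce an unbounded region of finite volume. The second will prevent us from cutting off the constant function there. Constants may depend on $\lambda$ and $p$.

\subsection{A harmonic function with poles on four trees}
Let $I_j=(\lambda^{j+1},\lambda^j]$ for $j\ge0$. Given a sequence of signs $\omega=(\omega_j)_{j\ge0}$, let $Z_\omega$ be the continuous function on $[0,1]$ with $Z_\omega(1)=0$ and slope $\omega_j$ on $I_j$. Letting $\omega$ vary, we define the subsets of $\R^3$
\begin{gather*}
T=\{(s,0,Z_\omega(s)):0<s\le1\},\qquad\Gamma=\{(0,0,Z_\omega(0))\},\\
\mathcal P=\{(s,0,z)\in T:1/s\in\mathbb N\}.
\end{gather*}
Thus $T$ is a binary tree accumulating on the Cantor set $\Gamma$. Over $I_j$ it consists of $2^{j+1}$ segments, said to be of generation $j$, each containing at most $\lambda^{-j-1}$ points of $\mathcal P$. If $\omega$ and $\omega'$ first differ at the index $i$, then $|Z_\omega-Z_{\omega'}|\ge2(1-2\lambda)\lambda^i$ on $[0,\lambda^{i+1}]$. Consequently,
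\begin{equation}\label{eq:count}
\text{a ball of radius $\lambda^i$ meets at most $C2^{j-i}$ segments of generation $j\ge i$.}
\end{equation}

Let $\mathcal R$ be the rotation by $\pi/2$ about the $x_3$-axis. Put $\mathcal T=\bigcup_i\mathcal R^iT$, $\mathcal P'=\bigcup_i\mathcal R^i\mathcal P$ and $\varrho=\dist(\cdot,\Gamma)$. For $P=(s_P,0,z_P)\in\mathcal P$ define
\[
G_P(x)=\frac12\sum_{i=0}^3\frac{(-1)^i}{|x-\mathcal R^iP|},\qquad\text{and set}\qquad W=\sum_{P\in\mathcal P}G_P.
\]
Note that $W\circ\mathcal R=-W$. We shall integrate along the curves
\begin{equation}\label{eq:curves}
\gamma(s)=\gamma_{\omega,a,b}(s)=\big(s,\,as^2,\,Z_\omega(s)+bs^2\big),\qquad a,b\in[1,2].
\end{equation}

\begin{lemma}\label{lem:W}
The series $W$ converges locally uniformly on $\R^3\setminus(\Gamma\cup\mathcal P')$, and $W,\varrho^{-2}\in L^1_{\mathrm{loc}}(\R^3)$. Moreover,
\begin{enumerate}[label=(\roman*)]
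\item $|D^kW|\le C_k\varrho^{-2-k}$ for all $k\ge0$, where $\dist(\cdot,\mathcal T)\ge\varrho/100$;
\item $W\ge c\varrho^{-2}$ where $\dist(\cdot,T)<\varrho/10$;
\item $W\le Cs^{-2}|\log s|$ and $|DW|\ge cs^{-4}$ at $\gamma(s)$, for all small $s$, uniformly in $\omega,a,b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d_P(x)=\min_i|x-\mathcal R^iP|$. The four poles of $G_P$ have zero total charge and zero dipole moment. Using Taylor's formula when $d_P\ge4s_P$, we get
\begin{equation}\label{eq:quadrupole}
|D^kG_P|\le C_k\min\{1,s_P^2d_P^{-2}\}\,d_P^{-1-k}.
\end{equation}
Hence the integral of $|G_P|$ over a fixed ball is at most $Cs_P^2(1+|\log s_P|)$. The sum of these numbers is at most $C\sum_j(1+j)(2\lambda)^j<\infty$. So the series converges in $L^1_{\mathrm{loc}}(\R^3)$ and, its terms being harmonic, locally uniformly off $\Gamma\cup\mathcal P'$. The set $\{\varrho\le\lambda^j\}$ is covered by $2^j$ balls of radius $3\lambda^j$, so $\varrho^{-2}$ is locally integrable as well.

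(i) Let $\mu=\sum_P\sum_{i=0}^3s_P^2\,\delta_{\mathcal R^iP}$, a finite measure. By \eqref{eq:count}, a ball of radius $\lambda^i$ centered on $\Gamma$ has measure at most $C\sum_{j\ge i}2^{j-i}\lambda^j\le C\lambda^i$. Hence any ball of center $x$ and radius $t\ge\varrho(x)/100$ has measure at most $Ct$. Summing \eqref{eq:quadrupole} over dyadic annuli centered at $x$, we find
\begin{equation}\label{eq:far}
\sum_{P:\ d_P(x)\ge\varrho(x)/100}|D^kG_P(x)|\le C_k\varrho(x)^{-2-k},
\end{equation}
which proves (i).

(ii) With $A=x_1^2+x_2^2+s_P^2+(x_3-z_P)^2$ we have
\[
G_P=\Phi(x_1)-\Phi(x_2),\qquad\Phi(t)=\tfrac12\big[(A-2s_Pt)^{-1/2}+(A+2s_Pt)^{-1/2}\big].
\]
The function $\Phi$ is a power series in $t^2$ with positive coefficients. Keeping only the term in $t^2$ gives
\begin{equation}\label{eq:positive}
G_P\ge\tfrac32s_P^2(x_1^2-x_2^2)A^{-5/2}\ge0\qquad\text{if }|x_2|\le x_1.
\end{equation}
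Let $x$ be within $\varrho(x)/10$ of a point $(s,0,Z_\omega(s))$. At that point $s\le\varrho\le\sqrt2s$, so $s/2<\varrho(x)<2s$, $x_1>4s/5$ and $|x_2|<s/5$. The branch $\omega$ carries at least $1/(2s)$ points $P$ with $s/2\le s_P\le s$. By \eqref{eq:positive}, each of them contributes at least $c/s$ to $W(x)$, and all other terms are non-negative.

(iii) Let $x=\gamma(s)$, so that $s\le\varrho(x)\le2s$. The points $P$ not covered by \eqref{eq:far} lie within $s/50$ of $x$. They have $s_P=1/l$ with $l\le2/s$, and by \eqref{eq:count} there are at most $C$ of them for each $l$. For such points
\[
G_P(x)\le\frac1{|x-P|}\le\frac2{s^2+|s-1/l|}\le\frac{Cs^{-2}}{1+|l-1/s|}.
\]
Summing over $l$ gives the bound on $W$.

The vector field $\Theta=x_2\partial_1-x_1\partial_2$ annihilates $A$. Since $x_1,x_2>0$, for every $P$ we have
\[
\Theta G_P=x_2\Phi'(x_1)+x_1\Phi'(x_2)\ge\frac{s_Px_2}2\big(|x-P|^{-3}-|x-\mathcal R^2P|^{-3}\big)\ge0.
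\]
Some $P$ on the branch $\omega$ has $|x-P|\le Cs^2$, while $|x-\mathcal R^2P|\ge s$. Thus $\Theta W\ge cs^{-3}$ for small $s$. As $|\Theta|\le2s$, the bound on $DW$ follows.
\end{proof}

\subsection{The metric}
We use the Gibbons-Hawking ansatz in the following form, see \cite{GH,AKL}. Let $V$ be positive and harmonic on an open subset of $\R^3$, and let $\theta$ be a connection form with $d\theta=\pm*dV$ on a principal $\R/2\pi\mathbb Z$-bundle over it. Then
\begin{equation}\label{eq:GH}
g=V|dx|^2+V^{-1}\theta^2
\end{equation}
is Ricci-flat. If $V-\frac1{2|x-P|}$ extends harmonically across a puncture $P$, then the manifold, the circle action and $g$ extend smoothly upon adding one point over $P$.

By means of a Whitney partition of unity, choose smooth functions $\tilde\varrho$ and $0\le\chi\le1$ on $\R^3\setminus\Gamma$ such that
\[
c\varrho\le\tilde\varrho\le C\varrho,\qquad|D^k\tilde\varrho|\le C_k\varrho^{1-k},\qquad|D^k\chi|\le C_k\varrho^{-k},
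\]
with $\chi=1$ where $\dist(\cdot,\mathcal T)\le\varrho/30$ and $\chi=0$ where $\dist(\cdot,\mathcal T)\ge\varrho/20$. Set
\[
V=\chi|W|+(1-\chi)\tilde\varrho^{-2}.
\]
By Lemma \ref{lem:W} (ii) and symmetry, $V$ is smooth on $\R^3\setminus(\Gamma\cup\mathcal P')$ and $V\ge c\varrho^{-2}$.

On this set the $2$-form $*dW$ is closed. Its integral over a $2$-cycle is the convergent sum of the integrals of the forms $*dG_P$, each of which lies in $2\pi\mathbb Z$. Hence there is a principal circle bundle with a connection $\theta$ such that $d\theta=*dW$. We define $g$ by \eqref{eq:GH}. Near each point of $\mathcal P'$ we have $V=\pm W$, with a pole of the required form. Adding one point over each pole, we obtain a Riemannian $4$-manifold $(M,g)$ with an isometric circle action and a proper projection $\Pi:M\to\R^3\setminus\Gamma$.

\begin{lemma}\label{lem:metric}
The manifold $(M,g)$ is complete and has bounded Ricci curvature. The preimage under $\Pi$ of any bounded set has finite volume.
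\end{lemma}
\begin{proof}
The metric $\varrho^{-2}|dx|^2$ is complete on $\R^3\setminus\Gamma$, the map $\Pi$ is proper, and $g\ge c\,\Pi^*(\varrho^{-2}|dx|^2)$. So $g$ is complete. The image of the Riemannian measure under $\Pi$ is $2\pi V\,dx$, and $V\in L^1_{\mathrm{loc}}(\R^3)$ by Lemma \ref{lem:W}.

Over $\{\dist(\cdot,\mathcal T)<\varrho/30\}$ the metric is Ricci-flat. Let $x^0$ be any other point, put $\varrho_0=\varrho(x^0)$, and write $x=x^0+\varrho_0y$ with $|y|<1/100$. By Lemma \ref{lem:W} (i), the functions $\hat V=\varrho_0^2V\ge c$ and $\hat W=\varrho_0^2W$ are bounded, with all their $y$-derivatives, uniformly in $x^0$. We have $d(\varrho_0\theta)=*_yd\hat W$. By the Poincar\'e lemma, locally $\varrho_0\theta=dt+\alpha$, where $t$ is a fiber coordinate and $\alpha$ is a $1$-form in $y$ with uniformly bounded derivatives of every order. In these coordinates
\[
g=\hat V|dy|^2+\hat V^{-1}(dt+\alpha)^2,
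\]
so the whole curvature tensor over $x^0$ is bounded independently of $x^0$.
\end{proof}

\subsection{Failure of density}
Near the trees, the Hessian of an invariant function controls its gradient with a large weight.

\begin{lemma}\label{lem:hessian}
Let $\varphi\in C^\infty(M)$ be invariant under the circle action. Over the set $\{\dist(\cdot,T)<\varrho/30\}\setminus\mathcal P$ we have
\[
|\nabla^2\varphi|\ge\tfrac12V^{-2}|DV||D\varphi|.
\]
\end{lemma}
\begin{proof}
Let $\xi$ be the Killing field generating the action, so that $|\xi|=V^{-1/2}$ and $\xi^\flat=V^{-1}\theta$. Differentiating $\langle\xi,\nabla\varphi\rangle=0$ gives $\nabla^2\varphi(\xi,\cdot)=\frac12\iota_{\nabla\varphi}d\xi^\flat$. On the given set $V=W$, hence $d\xi^\flat=-V^{-2}dV\wedge\theta+V^{-1}*dV$. In the orthonormal coframe $V^{-1/2}\theta$, $V^{1/2}dx_i$ we find
\[
|\iota_{\nabla\varphi}d\xi^\flat|^2=V^{-5}\big((DV\cdot D\varphi)^2+|DV\times D\varphi|^2\big)=V^{-5}|DV|^2|D\varphi|^2.
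\]
The claim follows from $|\nabla^2\varphi|\ge|\nabla^2\varphi(\xi,\cdot)|/|\xi|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} (b)]
Let $\zeta\in C_0^\infty(\R^3)$ equal $1$ near $\mathcal T\cup\Gamma$, and let $F=\zeta\circ\Pi$. The support of $F$ has finite volume and that of $dF$ is compact. Hence $F\in W^{k,p}(M)$ for all $k$.

Let $\mathbb E$ denote the average over the curves \eqref{eq:curves}, the signs $\omega_j$ and the numbers $a,b$ being independent and uniformly distributed. For a function $\varphi$ on $M$, let $\bar\varphi$ be its average under the circle action, so that $\|\nabla^2\bar\varphi\|_{L^p}\le\|\nabla^2\varphi\|_{L^p}$. For large $j$ we now define
\[
\ell_j(\varphi)=\mathbb E\,\bar\varphi(\gamma(\lambda^j)).
\]
This is an integral over finitely many compact pieces of hypersurfaces, so it is bounded on $W^{2,p}(M)$. We have $\ell_j(F)=1$, and $\ell_j(\varphi)$ vanishes eventually if $\varphi$ has compact support.

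For large $j$, the points $\gamma(s)$ with $s\in I_j$ fill $2^{j+1}$ tubes on which Lemma \ref{lem:hessian} applies. By Lemma \ref{lem:W} (iii), on their union $\Omega_j$ we have $V^{1-2p}|DV|^p\ge c\lambda^{-2j}j^{1-2p}$. Therefore, for smooth $\varphi$,
\[
\int_{\Omega_j}|D\bar\varphi|^p\,dx\le C\lambda^{2j}j^{2p}\|\nabla^2\varphi\|_{L^p}^p.
\]
The tubes have bounded overlap by \eqref{eq:count}, and $(s,a,b)\mapsto\gamma_{\omega,a,b}(s)$ is injective with Jacobian $s^4$. It follows that
\[
\mathbb E\int_{I_j}|D\bar\varphi(\gamma(s))|^p\,ds\le C2^{-j}\lambda^{-2j}j^{2p}\|\nabla^2\varphi\|^p_{L^p}.
\]
Since $|\gamma'|\le C$ and $|I_j|\le\lambda^j$, H\"older's inequality gives
\[
|\ell_{j+1}(\varphi)-\ell_j(\varphi)|\le C\,\mathbb E\int_{I_j}|D\bar\varphi(\gamma(s))|\,ds\le Cj^2\Big(\frac{\lambda^{p-3}}2\Big)^{j/p}\|\nabla^2\varphi\|_{L^p}.
\]
This extends to $W^{2,p}(M)$, in which smooth functions are dense. By \eqref{eq:lambda} the right-hand side is summable in $j$. Lemma \ref{lem:criterion} gives $F\notin W_0^{2,p}(M)$, and a fortiori $F\notin W_0^{k,p}(M)$ for $k\ge2$.

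For $n>4$, take the product of $M$ with a flat torus and include the torus in the average $\bar\varphi$. A constant rescaling of the metric yields $|\Ric|\le1$.
\end{proof}

\section{Density in $H^{2m,p}$}\label{sec:H}

We finally prove Theorem \ref{thm:B}. Here $(M,g)$ is any complete manifold, $1<p<\infty$ and $q=p/(p-1)$. Constants do not depend on $M$. For a compact set $K$ we put $K_\delta=\{\dist(\cdot,K)\le\delta\}$. If $u,\Delta^mu\in L^p_{\mathrm{loc}}$, then $u\in W^{2m,p}_{\mathrm{loc}}$ by elliptic regularity. By local approximation, it is thus enough to prove the next two estimates for smooth functions.

We start from the computation behind Yau's theorem, \cite{Y}. Let $f$ be smooth, $f_\varepsilon=(f^2+\varepsilon^2)^{1/2}$, $c_p=\min\{1,p-1\}$, and let $\eta\ge0$ be Lipschitz with compact support. The derivative of $f_\varepsilon^{p-2}f$ with respect to $f$ is at least $c_pf_\varepsilon^{p-2}$. Integration by parts and Young's inequality give
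\begin{equation}\label{eq:cacc}
\frac{c_p}2\int\eta^2f_\varepsilon^{p-2}|\nabla f|^2\le-\int\eta^2f_\varepsilon^{p-2}f\Delta f+\frac2{c_p}\int|\nabla\eta|^2f_\varepsilon^p.
\end{equation}

\begin{proposition}\label{prop:interior}
If $u,\Delta^mu\in L^p_{\mathrm{loc}}(M)$, $K$ is compact, $\delta>0$ and $0<j<m$, then
\[
\delta^{2j}\|\Delta^ju\|_{L^p(K)}\le C(m,p)\big(\|u\|_{L^p(K_\delta)}+\delta^{2m}\|\Delta^mu\|_{L^p(K_\delta)}\big).
\]
\end{proposition}
\begin{proof}
Drop the left-hand side of \eqref{eq:cacc} and let $\varepsilon\to0$. For $t>0$ we obtain
\[
\int\eta^2|f|^p\le\int\eta^2|f|^{p-1}|f-t\Delta f|+\frac{2t}{c_p}\int|\nabla\eta|^2|f|^p.
\]
With $\eta=(1-\dist(\cdot,K)/\delta)_+$, Young's inequality yields
\begin{equation}\label{eq:resolvent}
\|f\|_{L^p(K)}\le\|f-t\Delta f\|_{L^p(K_\delta)}+C_p(t/\delta^2)^{1/p}\|f\|_{L^p(K_\delta)}.
\end{equation}
Consider the finite quantities
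\[
N_j=\sup_{0<s\le\delta}s^{2j}\|\Delta^ju\|_{L^p(K_{\delta-s})},\qquad0\le j\le m.
\]
Let $0<j<m$ and $\sigma>0$. We apply \eqref{eq:resolvent} with $K_{\delta-s}$ and $s/2$ in place of $K$ and $\delta$, and with
\[
t=\sigma s^2,\qquad f=\Delta^{j-1}u+t\Delta^ju,\qquad f-t\Delta f=\Delta^{j-1}u-t^2\Delta^{j+1}u.
\]
Put $\vartheta=C_p(4\sigma)^{1/p}$. Multiplying by $s^{2j}/t$ and taking the supremum over $s$, we get
\[
N_j\le(2+\vartheta)4^{j-1}\sigma^{-1}N_{j-1}+4^{j+1}\sigma N_{j+1}+4^j\vartheta N_j.
\]
For small $\sigma$ the last term can be absorbed. Hence $N_j\le\kappa N_{j+1}+C_\kappa N_{j-1}$ for every $\kappa>0$. By induction on $j$ and a further absorption, $N_j\le\kappa N_{j+1}+C'_\kappa N_0$ for every $\kappa>0$. It follows that $N_j\le C(N_0+N_m)$.
\end{proof}

For $p>2$ one cannot bound $\|\nabla a\|_{L^p}$ by $\|a\|_{H^{2,p}}$ on a general complete manifold, \cite{MMPV}. The following bilinear estimate is a sufficient substitute. The weight in its proof is close to the one in the Bellman function of F. Nazarov and S. Treil, \cite{NT}.

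\begin{lemma}\label{lem:bilinear}
If $a\in W^{2,p}_{\mathrm{loc}}(M)$, $b\in W^{2,q}_{\mathrm{loc}}(M)$ and $K$ is compact, then
\[
\int_K\big(|b||\nabla a|+|a||\nabla b|\big)\le C(p)\|a\|_{H^{2,p}(K_1)}\|b\|_{H^{2,q}(K_1)}.
\]
\end{lemma}
\begin{proof}
We may assume that $a,b$ are smooth and that both norms equal $1$. Let $\eta=(1-\dist(\cdot,K))_+$ and $w=(a_\varepsilon^p+b_\varepsilon^q)^{1/2}$, with $\varepsilon$ so small that $\int_{K_1}w^2\le3$. Since $|\nabla w|^2\le|\nabla a_\varepsilon^{p/2}|^2+|\nabla b_\varepsilon^{q/2}|^2$, \eqref{eq:cacc} gives $\int\eta^2|\nabla w|^2\le C$.

Put $s=1-2/p\in(-1,1)$. Then $|a|w^s\le w$ and $|b|\le w^{2/q}=w^{1+s}$. Testing $\Delta a$ against $\eta^2w^{2s}a$, we find
\begin{align*}
I:=\int\eta^2w^{2s}|\nabla a|^2&\le\int\eta^2w^{2/q}|\Delta a|+2\int\eta w^s|\nabla a|\big(w|\nabla\eta|+\eta|\nabla w|\big)\\
&\le C+CI^{1/2}.
\end{align*}
Thus $I\le C$, and $\int_K|b||\nabla a|\le\int\eta w^{1+s}|\nabla a|\le(3I)^{1/2}\le C$. For the other term, exchange $(a,p)$ and $(b,q)$.
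\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
After rescaling the metric by a fixed factor, we may replace $R+1$ by $R+5$ in the statement. Let
\[
\Omega=\{R\le r\le R+5\},\quad K=\{R+2\le r\le R+3\},\quad\chi=\min\{1,(R+3-r)_+\},
\]
so that $K_2\subset\Omega$. For $\varphi\in C_0^\infty(M)$ set
\begin{align*}
L(\varphi)&=\int\chi\,(u\,\Delta^m\varphi-\varphi\,\Delta^mu)\\
&=-\sum_{i+j=m-1}\int_K\big\langle\nabla\chi,\ \Delta^iu\,\nabla\Delta^j\varphi-\Delta^j\varphi\,\nabla\Delta^iu\big\rangle.
\end{align*}
We estimate each term by Lemma \ref{lem:bilinear}, and then apply Proposition \ref{prop:interior} to $\varphi$ on $K_1$, with exponent $q$ and $\delta=1$. This gives
\[
|L(\varphi)|\le C\|u\|_{H^{2m,p}(\Omega)}\big(\|\varphi\|_{L^q(\Omega)}+\|\Delta^m\varphi\|_{L^q(\Omega)}\big).
\]
By the Hahn-Banach theorem there are $\alpha,\beta\in L^p(M)$, vanishing outside $\Omega$ and of norm at most $C\|u\|_{H^{2m,p}(\Omega)}$, such that $L(\varphi)=\int(\alpha\varphi+\beta\Delta^m\varphi)$ for all $\varphi\in C_0^\infty(M)$. In other words,
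\[
u_R=\chi u-\beta\qquad\text{satisfies}\qquad\Delta^mu_R=\chi\Delta^mu+\alpha
\]
in the sense of distributions. Clearly $u_R=u$ on $B_R$ and $u_R=0$ on $\{r>R+5\}$. The $L^p$ norms of $u-u_R$ and $\Delta^m(u-u_R)$ are at most $C\|u\|_{H^{2m,p}(M\setminus B_R)}$. Proposition \ref{prop:interior}, applied on an exhaustion of $M$, gives the same bound for the intermediate powers.

In particular, $u_R\to u$ in $H^{2m,p}(M)$ as $R\to\infty$. Each $u_R$ has compact support and lies in $W^{2m,p}_{\mathrm{loc}}$, so it is a limit of test functions by mollification in finitely many charts.
\end{proof}

\begin{corollary}\label{cor:liouville}
Let $(M,g)$ be complete and $1<p<\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $u\in L^p(M)$ and $\Delta^mu=0$ for some $m\ge1$, then $u$ is constant.
\item For every $s>0$, $C_0^\infty(M)$ is dense in the Bessel potential space $(1-\Delta)^{-s/2}L^p(M)$.
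\end{enumerate}
\end{corollary}
\begin{proof}
(i) If $m\ge2$, letting $\delta\to\infty$ in Proposition \ref{prop:interior} gives $\Delta u=0$. Harmonic functions in $L^p$ are constant by \cite{Y}.

(ii) The generator of the heat semigroup on $L^p(M)$ has domain $H^{2,p}(M)$, \cite{St,GP}. Hence $H^{2m,p}(M)=(1-\Delta)^{-m}L^p(M)$, with equivalent norms. For $2m\ge s$ this space is continuously and densely embedded in $(1-\Delta)^{-s/2}L^p(M)$, and Theorem \ref{thm:B} applies.
\end{proof}

\begin{remark}
In \cite[Section 2]{MMPV}, the $L^p$-boundedness of $\nabla^{2m}(1-\Delta)^{-m}$ is shown to be equivalent to the inequality $\|\nabla^{2m}u\|_{L^p}\le C(\|u\|_{L^p}+\|\Delta^mu\|_{L^p})$ for all $u$ with $u,\Delta^mu\in L^p$. The reduction to $u\in C_0^\infty(M)$ is obtained there for $m=1$. By Proposition \ref{prop:interior} and Theorem \ref{thm:B}, it holds for every $m$.
\end{remark}

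\end{document}
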